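# A short proof of the generalized factorization bound for maximum-entropy sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponte, Fampa and Lee gave a convex relaxation of the generalized maximum-entropy sampling problem. They derived it by two rounds of Lagrangian duality, compared it with the spectral bound, and constructed an optimal dual solution from any optimal primal one. We give one short proof of all these results. It averages the inequality $\log y\le y-1$ and then takes a limit along a line segment. The only duality theorem used is that of linear programming. The optimality result extends to side constraints. We also show that a parameter $\epsilon>0$ in the original dual construction must in general be set to zero.

## 1. The theorem

Write $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$ for the eigenvalues of a symmetric matrix, $\langle X,Y\rangle=\operatorname{tr}XY$, and $\mathbf e$ for the all-ones vector.

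Let $C=FF^\top$ with $F\in\mathbb R^{n\times k}$. Fix integers $1\le t\le s<n$ with $t\le\operatorname{rank}C$. For $l\le c$ in $\{0,1\}^n$, put
$$
P=\{x\in\mathbb R^n:\ \mathbf e^\top x=s,\ Ax\le b,\ l\le x\le c\},\qquad F(x)=F^\top\operatorname{Diag}(x)F .
$$
The original problem has $l=0$ and $c=\mathbf e$. Other choices describe branch-and-bound subproblems.

For $X\succeq0$ let $f(X)=\sum_{i\le t}\log\lambda_i(X)$, with $\log0=-\infty$. The constrained generalized maximum-entropy sampling problem [LL] and its nonconvex relaxation are
$$
z=\max\{f(C[S,S]):\mathbf 1_S\in P\},\qquad z_{\rm GFact}=\max_{x\in P}f(F(x)).
$$

Let $K$ be the set of positive semidefinite $k\times k$ matrices of rank at least $t$. Let $X\in K$ have spectral decomposition $\sum_i\lambda_iu_iu_i^\top$, and put $\lambda_0=\infty$. As Step 1 below shows, exactly one $\iota\in\{0,\dots,t-1\}$ satisfies
$$
\lambda_\iota>\delta:=\frac1{t-\iota}\sum_{i>\iota}\lambda_i\ \ge\lambda_{\iota+1}. \tag{1}
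$$
With $\mu_i=\max(\lambda_i,\delta)$, define
$$
\Gamma(X)=\sum_{i\le\iota}\log\lambda_i+(t-\iota)\log\delta=\sum_{i\le t}\log\mu_i,
\qquad
\Theta_X=\sum_{i\le k}\mu_i^{-1}u_iu_i^\top .
$$
Set $\Gamma=-\infty$ outside $K$. Since $\mu_i\ge\lambda_i$, we have $f(X)\le\Gamma(X)$ for all $X\succeq0$.

For $\Theta\succ0$ with eigenvalues $\beta_1\le\dots\le\beta_k$, define
$$
H(\Theta)=\sum_{j\le t}h(\beta_j),\qquad h(\beta)=-1-\log\beta .
$$
The two programs of [PFL] are
$$
z_{\rm DDGFact}=\max_{x\in P}\Gamma(F(x))
$$
and
$$
\begin{aligned}
z_{\rm DGFact}=\inf\ \ &H(\Theta)+\nu^\top c-\upsilon^\top l+\pi^\top b+\tau s\\
\text{s.t. }\ &\operatorname{diag}(F\Theta F^\top)+\upsilon-\nu-A^\top\pi-\tau\mathbf e=0,\\
&\Theta\succ0,\quad \upsilon,\nu,\pi\ge0 .
\end{aligned}
$$

For fixed $\Theta$, DGFact is a linear program in $(\upsilon,\nu,\pi,\tau)$, which we call $\mathrm{LP}(\Theta)$. When there are no side constraints $Ax\le b$, [PFL] gives it the following closed-form solution. Relabel so that $d=\operatorname{diag}(F\Theta F^\top)$ satisfies $d_1\ge\dots\ge d_n\ge d_{n+1}:=0$. Let $x^j=(c_1,\dots,c_j,l_{j+1},\dots,l_n)$, and let $\varphi$ be the largest $j\in\{0,\dots,n\}$ with $\mathbf e^\top x^j\le s$. Take
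$$
\tau=d_{\varphi+1},\qquad \nu=(d-\tau\mathbf e)_+,\qquad \upsilon=(\tau\mathbf e-d)_+ . \tag{2}
$$

**Theorem 1.** In (b) and (c), assume that $F(x)\in K$ for some $x\in P$.

**(a) The two Lagrangian duals.** For all symmetric $\Theta$ and $X$,
$$
\sup_{W\in K}\{f(W)-\langle\Theta,W\rangle\}=\begin{cases}H(\Theta)&\text{if }\Theta\succ0,\\+\infty&\text{otherwise,}\end{cases}
\qquad
\inf_{\Theta\succ0}\{H(\Theta)+\langle\Theta,X\rangle\}=\Gamma(X).
$$
DGFact is the Lagrangian dual of GFact, DDGFact is the Lagrangian dual of DGFact, and both are convex programs.

**(b) Validity and strong duality.** Both convex programs attain their optima, and
$$
z\le z_{\rm GFact}\le z_{\rm DDGFact}=z_{\rm DGFact}.
$$

**(c) An explicit dual optimum.** Let $\hat x$ be any optimal solution of DDGFact, and let $\hat\Theta=\Theta_{F(\hat x)}$. Then $\hat\Theta$, together with any optimal solution of $\mathrm{LP}(\hat\Theta)$, is optimal for DGFact. Without side constraints, (2) is such a solution.

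**(d) Comparison with the spectral bound.**
$$
z_{\rm DGFact}\le\sum_{i\le t}\log\lambda_i(C)+t\log(s/t).
$$

The assumption for (b) and (c) is the one made in [PFL] for strong duality. If it fails, then $z=z_{\rm GFact}=z_{\rm DDGFact}=-\infty$.

## 2. Earlier proofs and what is new

The function $\Gamma$, the index $\iota$, and the dual matrix (up to its values on $\ker X$) are due to Nikolov [N]. The case $t=s$ was developed further by Li and Xie [LX] and by Chen, Fampa and Lee [CFL1, CFL2].

Theorem 1 is due to Ponte, Fampa and Lee [PFL]. They state (c) without side constraints and with a parameter $\epsilon$, discussed in Section 4. Their proof has a separate argument for each part:

- The supremum in (a) uses Schur's majorization theorem, the rearrangement inequality, a lemma of [LX], and KKT conditions.
- The infimum in (a) uses Nikolov's index lemma and the subdifferential of a nonsmooth spectral function.
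- Part (b) uses Slater's theorem.
- Part (c) uses a directional-derivative theorem from [CFL2], an exchange lemma, and a count of fixed, integral and fractional coordinates.
- Part (d) uses the independence of the bound from the factorization.

There are two more recent treatments. Shen and Kılınç-Karzan [SK] rederive the relaxation for $t=s$ from matrix majorization and Lewis's theory of convex spectral functions. Machado, Fampa, Lee and Ponte [MFLP] extend Li's augmented bound [Li] to $t\le s$, for $C\succ0$ and no side constraints, including analogues of (c) and (d). Theirs is the shortest earlier derivation of the two duals that we know. It applies von Neumann's trace inequality twice and solves two ordered scalar programs, the second by exhibiting KKT multipliers. It also invokes Nikolov's index lemma and Slater's theorem.

**What is new** is the proof, which makes two simplifications.

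1. One averaged scalar inequality (Lemma 2) gives both formulas in (a). It needs no trace inequality, majorization, KKT system or subdifferential calculus.
2. The explicit matrix $\Theta_X$ is continuous in $X$, so one limit proves strong duality and (c) together. This needs neither Slater's theorem nor a differentiability result, and it allows side constraints.

We use only basic linear algebra, continuity of eigenvalues and of the matrix absolute value, compactness, and linear-programming duality. Two devices are classical. Averaging over squared inner products of two eigenbases is the usual proof of Klein's inequality (see [Ca]). The limit along a segment is Minty's trick [M].

## 3. Proof of Theorem 1

### Step 1. The number $\delta$ is a water level

Let $X\in K$. On $[\lambda_t,\infty)$, the function $y\mapsto\sum_{i\le t}\max(\lambda_i,y)$ is continuous, strictly increasing and unbounded. Its initial value is at most $\operatorname{tr}X$. So exactly one $\delta\ge\lambda_t>0$ satisfies
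$$
\sum_{i\le t}\max(\lambda_i,\delta)=\operatorname{tr}X. \tag{3}
$$
The intervals $[\lambda_{\iota+1},\lambda_\iota)$, $0\le\iota<t$, are disjoint and cover $[\lambda_t,\infty)$. On the interval with index $\iota$, equation (3) reads $(t-\iota)\delta=\sum_{i>\iota}\lambda_i$. Hence exactly one $\iota$ satisfies (1).

By (3), $\operatorname{tr}X\ge\sum_{i\le j}\lambda_i+(t-j)\delta$ for each $j<t$, with equality at $j=\iota$. Thus
$$
\delta=\min_{0\le j<t}\frac1{t-j}\sum_{i>j}\lambda_i,
\qquad
\Theta_X=2\bigl(X+\delta I+|X-\delta I|\bigr)^{-1}.
$$
In particular, **$X\mapsto\Theta_X$ is continuous on $K$.**

Put $p_i=\lambda_i/\mu_i\in[0,1]$. For $i\le\iota$ we have $p_i=1$. For $i>\iota$ we have $\mu_i=\delta$, and these $p_i$ sum to $t-\iota$. So, for every function $g$,
$$
\sum_{i\le k}p_i\,g(\mu_i)=\sum_{i\le t}g(\mu_i). \tag{4}
$$
In particular, $\sum_ip_i=t$ and $\sum_ip_i\log\mu_i=\Gamma(X)$.

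### Step 2. One inequality

**Lemma 2.** For $X\in K$ and $\Theta\succ0$,
$$
\Gamma(X)\le H(\Theta)+\langle\Theta,X\rangle,
$$
with equality at $\Theta=\Theta_X$.

*Proof.* Let $\Theta=\sum_j\beta_jv_jv_j^\top$ be a spectral decomposition, and put $w_{ij}=p_i(u_i^\top v_j)^2\ge0$. The row sums of $w$ are the $p_i$. Its column sums $q_j$ lie in $[0,1]$ and total $t$. The inequality $\log(\beta y)\le\beta y-1$ says that $\log y\le h(\beta)+\beta y$. Therefore
$$
\Gamma(X)=\sum_{i,j}w_{ij}\log\mu_i\ \le\ \sum_jq_jh(\beta_j)+\sum_{i,j}w_{ij}\mu_i\beta_j .
$$
The first sum on the right has weights in $[0,1]$ that total $t$. So it is at most the sum of the $t$ largest values $h(\beta_j)$, which is $H(\Theta)$. The second sum equals $\langle\Theta,X\rangle$, because $p_i\mu_i=\lambda_i$.

For equality, note that $H(\Theta_X)=\Gamma(X)-t$ and $\langle\Theta_X,X\rangle=\sum_ip_i=t$. ∎

Apply the lemma to $(Y,\Theta_X)$ and subtract the equality for $(X,\Theta_X)$. This gives
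$$
\Gamma(Y)-\Gamma(X)\le\langle\Theta_X,Y-X\rangle\qquad(X,Y\in K). \tag{5}
$$

### Step 3. Part (a)

*The supremum.* For $\Theta\succ0$, Lemma 2 and $f\le\Gamma$ give $f(W)-\langle\Theta,W\rangle\le H(\Theta)$. Equality holds at $W=\sum_{j\le t}\beta_j^{-1}v_jv_j^\top$. Otherwise, choose a unit vector $v$ with $v^\top\Theta v\le0$. At $W=I+\alpha vv^\top$ the objective is at least $\log(1+\alpha)-\operatorname{tr}\Theta$, which tends to $+\infty$ with $\alpha$.

*The infimum.* For $X\in K$ this is Lemma 2. For $X\notin K$, let $r$ be the number of positive eigenvalues of $X$, and let $\Pi$ project onto the span of the other eigenvectors. At $\Theta=I+\alpha\Pi$ the objective is
$$
\operatorname{tr}X-t-(t-r)_+\log(1+\alpha)+\alpha\langle\Pi,X\rangle .
$$
Here $\langle\Pi,X\rangle\le0$, and either this inequality is strict or $r<t$. So the objective tends to $-\infty$.

It follows that $H$ is convex, as a supremum of affine functions. Likewise $\Gamma$ is concave and upper semicontinuous, as an infimum of affine functions.

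*The duals.* Put
$$
\Lambda=\langle\Theta,F(x)\rangle+\upsilon^\top(x-l)+\nu^\top(c-x)+\pi^\top(b-Ax)+\tau(s-\mathbf e^\top x),
$$
and note that $\langle\Theta,F(x)\rangle=x^\top\operatorname{diag}(F\Theta F^\top)$. The Lagrangian of GFact, written with the constraint $W=F(x)$, is $f(W)-\langle\Theta,W\rangle+\Lambda$. Maximizing over $W\in K$ and $x\in\mathbb R^n$ gives DGFact. The Lagrangian of DGFact is $H(\Theta)+\Lambda$. Minimizing over $\Theta\succ0$, $\upsilon,\nu,\pi\ge0$ and $\tau$ gives $\Gamma(F(x))$ if $x\in P$, and $-\infty$ otherwise. This is DDGFact.

### Step 4. Parts (b) and (c)

The matrices $C[S,S]=F[S,\cdot]F[S,\cdot]^\top$ and $F(\mathbf 1_S)=F[S,\cdot]^\top F[S,\cdot]$ have the same nonzero eigenvalues. Together with $f\le\Gamma$, this gives $z\le z_{\rm GFact}\le z_{\rm DDGFact}$.

By upper semicontinuity, $\Gamma(F(x))$ attains its maximum on the compact set $P$. Let $\hat x$ be any maximizer and put $\hat X=F(\hat x)$. By our assumption, $\hat X\in K$.

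By linear-programming duality, $\mathrm{LP}(\Theta)$ attains the optimal value
$$
H(\Theta)+\max_{x\in P}\langle\Theta,F(x)\rangle. \tag{6}
$$
By Lemma 2, this is at least $\Gamma(\hat X)$ for every $\Theta\succ0$. We show that equality holds at $\hat\Theta=\Theta_{\hat X}$.

Fix $x\in P$. For $0<\alpha<1$, let $X_\alpha=F((1-\alpha)\hat x+\alpha x)$. Since $X_\alpha\succeq(1-\alpha)\hat X$, we have $X_\alpha\in K$. Optimality of $\hat x$ and (5) give
$$
0\le\Gamma(\hat X)-\Gamma(X_\alpha)\le\alpha\,\langle\Theta_{X_\alpha},\hat X-F(x)\rangle .
$$
Divide by $\alpha$ and let $\alpha\downarrow0$. Continuity yields $\langle\hat\Theta,F(x)\rangle\le\langle\hat\Theta,\hat X\rangle$. So at $\hat\Theta$ the value (6) is $H(\hat\Theta)+\langle\hat\Theta,\hat X\rangle=\Gamma(\hat X)$. This proves (b) and the first assertion of (c).

It remains to check that (2) solves $\mathrm{LP}(\Theta)$ when there are no side constraints. It is feasible by construction. The integers $\mathbf e^\top x^j$ rise from $\mathbf e^\top l\le s$ to $\mathbf e^\top c\ge s$ in steps of $0$ or $1$. So $\mathbf e^\top x^\varphi=s$ and $x^\varphi\in P$. Since $\nu_i=0$ for $i>\varphi$ and $\upsilon_i=0$ for $i\le\varphi$,
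$$
\nu^\top c-\upsilon^\top l+\tau s=(\nu-\upsilon+\tau\mathbf e)^\top x^\varphi=\langle\Theta,F(x^\varphi)\rangle .
$$
The value of (2) is therefore at most (6), so (2) is optimal.

### Step 5. Part (d)

For $\eta>0$, take $\tau=t/s$ and $\Theta=\tau(F^\top F+\eta I)^{-1}$. The eigenvalues of $F\Theta F^\top$ are $\tau\lambda_i(C)/(\lambda_i(C)+\eta)\le\tau$. Hence $\upsilon=\tau\mathbf e-\operatorname{diag}(F\Theta F^\top)\ge0$. With $\nu=0$ and $\pi=0$, this point is feasible for DGFact. Its value is at most
$$
H(\Theta)+t=\sum_{i\le t}\log(\lambda_i(C)+\eta)+t\log(s/t).
$$
Let $\eta\downarrow0$. This completes the proof of Theorem 1. ∎

## 4. The parameter $\epsilon$

In the version of [PFL] dated June 25, 2025, part (c) is stated for
$$
\hat\Theta_\epsilon=\hat\Theta+(\epsilon/\delta)\Pi,\qquad\text{for any }\epsilon>0,
$$
where $\Pi$ projects onto $\ker F(\hat x)$. Read literally, that statement is false.

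**Example.** Take $C=F=I_2$ and $s=t=1$. Then $\Gamma(F(x))=\log(x_1+x_2)=0$ on $P$, so $\hat x=(1,0)$ is optimal. Here $\hat\Theta_\epsilon=\operatorname{Diag}(1,1+\epsilon)$. The dual value (6) is $\epsilon$, which is not optimal for any $\epsilon>0$.

The proof in [PFL] uses $\operatorname{diag}(F\hat\Theta_\epsilon F^\top)$ as the gradient, whereas the gradient corresponds to $\epsilon=0$. Theorem 1(c) is the corrected statement. It also determines exactly when a positive $\epsilon$ works, so no true case of the original statement is lost.

**Corollary 3.** Let $\hat x$ be as in Theorem 1(c), with no side constraints, and let $\epsilon\ge0$. Put $d=\operatorname{diag}(F\hat\Theta F^\top)$ and $\rho=\operatorname{diag}(F\Pi F^\top)/\delta$. The solution given by $\hat\Theta_\epsilon$ and (2) has duality gap at most $\epsilon\max_{x\in P}\rho^\top x$. It is optimal if and only if
$$
d_j+\epsilon\rho_j\le d_i\quad\text{whenever }\hat x_i>l_i\text{ and }\hat x_j<c_j .
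$$
In particular, it is optimal for every $\epsilon$ if $\operatorname{rank}F(\hat x)=\operatorname{rank}C$.

*Proof.* Since $\operatorname{rank}F(\hat x)\ge t$, we have $H(\hat\Theta_\epsilon)=H(\hat\Theta)$. Also $\rho\ge0$ and $\rho^\top\hat x=0$, so $\rho_i=0$ whenever $\hat x_i>0$. By (6), the gap is
$$
\max_{x\in P}(d+\epsilon\rho)^\top(x-\hat x).
$$
Step 4 showed that $d^\top(x-\hat x)\le0$ on $P$, which gives the bound.

The gap is zero exactly when $\hat x$ maximizes $(d+\epsilon\rho)^\top x$ on $P$. The feasible directions at $\hat x$ are generated by transfers of mass from a coordinate with $\hat x_i>l_i$ to one with $\hat x_j<c_j$. This gives the stated condition. If the two ranks agree, then $\ker F(\hat x)=\ker F$, so $\rho=0$. ∎

## 5. Further consequences

The following known results also come from the same argument. None was used above.

**Invariance.** $\Gamma(X)$ depends only on the nonzero eigenvalues of $X$. Those of $F(x)$ are those of $\operatorname{Diag}(x)^{1/2}C\operatorname{Diag}(x)^{1/2}$, so the bound does not depend on $F$. Scaling $C$ by $\gamma>0$ scales each $\mu_i$ by $\gamma$, and so adds $t\log\gamma$ to the bound.

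**Exactness.** For $X\in K$, we have $\Gamma(X)=f(X)$ if and only if $\delta=\lambda_t$. By (3), this holds if and only if $\operatorname{rank}X=t$.

**Derivatives.** Let $X\in K$, $Y\succeq0$, and $X_\alpha=X+\alpha(Y-X)$ with $0<\alpha<1$. Using (5) in both directions gives
$$
\langle\Theta_{X_\alpha},Y-X\rangle\le\frac{\Gamma(X_\alpha)-\Gamma(X)}\alpha\le\langle\Theta_X,Y-X\rangle .
$$
By continuity, the directional derivative is $\langle\Theta_X,Y-X\rangle$, even if $X$ is singular or has repeated eigenvalues.

**The augmented bound of [Li, MFLP].** Let $C-\psi I=FF^\top$ with $\psi>0$ and $k\ge t$. Replace $K$ by the whole positive semidefinite cone, keep (3) and the $\mu_i$, and set
$$
f(X)=\sum_{i\le t}\log(\lambda_i+\psi),\qquad \Gamma(X)=\sum_{i\le t}\log(\mu_i+\psi),
$$
$$
h(\beta)=\max_{y\ge0}\{\log(y+\psi)-\beta y\},\qquad \Theta_X=\sum_i\frac{u_iu_i^\top}{\mu_i+\psi}.
$$
Then $f(F(\mathbf 1_S))=\sum_{i\le t}\log\lambda_i(C[S,S])$. Adding $\psi$ to $\lambda_1,\dots,\lambda_t$ raises the solution of (3) by exactly $\psi$, so this $\Gamma$ is the augmented objective of those papers.

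If $\delta=0$, take $p_i=1$ for $i\le t$ and $p_i=0$ otherwise. Then (4) and $p_i\mu_i=\lambda_i$ still hold. The inequality in Lemma 2 has the same proof, since $h$ is nonincreasing. For equality, use
$$
h\Bigl(\frac1{\mu_i+\psi}\Bigr)=\log(\mu_i+\psi)-\frac{\mu_i}{\mu_i+\psi}
$$
and apply (4) to $g(y)=y/(y+\psi)$. The matrix $\Theta_X$ is still continuous, so Step 4 applies. Thus (b) and (c) hold for the augmented bound as well, including with side constraints.
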